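\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\pseudo}{\widetilde{\mathbb{E}}}
\newcommand{\clp}{\mathrm{clp}}
\newcommand{\ass}{\mathrm{assign}}
\newcommand{\Jl}{J_{\mathrm{long}}}
\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Short proofs for Sum of Squares and symmetry breaking\\ in makespan scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verdugo, Verschae and Wiese proved two theorems about hierarchies for makespan scheduling of $n$ jobs on identical machines. The configuration linear program keeps an integrality gap of at least $1.0009$ after $\Omega(n)$ rounds of Sum of Squares (SoS). In contrast, the assignment linear program with symmetry breaking inequalities has gap at most $1+\varepsilon$ after $2^{\tilde O(1/\varepsilon^2)}$ rounds of Sherali-Adams (SA). We give short, self-contained proofs of both. For the lower bound, an affine substitution collapses the configuration program to a single knapsack equation, and positivity is then read off from one explicit identity. No representation theory is used, and the gap improves to $19/18$. For the upper bound, one sweep over the machines replaces a nested induction, and the number of rounds drops to $2^{\tilde O(1/\varepsilon)}$.
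\end{abstract}

\section{Introduction}

The SA and SoS hierarchies strengthen a relaxation of a binary program mechanically, one round at a time, and a constant number of rounds costs only polynomial size. One would like to know when they match the algorithms designed for a specific problem. Verdugo, Verschae and Wiese~\cite{VVW} showed that for a basic scheduling problem the answer depends on the formulation one starts from. This article gives simpler proofs of their two main theorems.

\paragraph{Minimum makespan scheduling.}
We are given identical machines $[m]=\{1,\dots,m\}$ and a set $J$ of $n$ jobs with positive integer sizes $p_j$. A schedule places each job on a machine. The load of a machine is the total size of its jobs, the makespan is the largest load, and $\OPT$ is the least possible makespan. The problem has a polynomial time approximation scheme~\cite{HS}. The relaxations considered here test a guess $T\ge\max_j p_j$ for the makespan. Their integrality gap on an instance is the supremum of $\OPT/T$ over the guesses for which they are feasible.

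\paragraph{Integrality gaps.}
The configuration linear program chooses a multiset of job sizes for each machine. By~\cite[Theorem 1]{VVW}, its gap can be as large as $1.0009$ after $\Omega(n)$ rounds of SoS; the degree reached there is about $n/90$. We prove this with better constants.

\begin{theorem}\label{thm:negative}
For every $n\ge 6$ there is an instance with $n$ jobs and $\OPT\ge 19$ whose configuration linear program for $T=18$ has an SoS pseudoexpectation of degree $2\lfloor n/24\rfloor$. Hence the integrality gap after $\Omega(n)$ rounds of SoS is at least $19/18>1.0009$.
\end{theorem}

The proof in~\cite{VVW} takes from Kurpisz et al.~\cite{KMMMVW} a family of instances built on the Petersen graph, together with an SA pseudoexpectation that is invariant under all permutations of the machines. To show that this functional is nonnegative on squares, it decomposes the polynomial ring into isotypic components, builds spanning sets from hook tableaux, and proves a pseudoindependence property of conditional pseudoexpectations.

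Our starting point is that the pseudoexpectation need not be invariant. We group the machines into $k$ pairs, with $k$ odd, and let one bit $z_i$ choose the configurations of the $i$th pair. Every constraint then becomes a multiple of the equation $z_1+\dots+z_k=k/2$. Grigoriev~\cite{Gri} showed that this equation is hard for SoS. We need only a linear degree bound rather than his sharp one, and we prove it in full from the Chu-Vandermonde identity. We also use smaller instances, whose infeasibility comes down to the fact that $9$ is not a sum of $4$s, $6$s and $7$s.

\paragraph{Symmetries and Hierarchies.}
The second theorem of~\cite{VVW} says that the gap disappears, even for the weaker assignment linear program, once the machines are required to be sorted. We prove it for the same inequalities, with fewer rounds.

\begin{theorem}\label{thm:positive}
Let $\varepsilon>0$ and $h=\max\{2,\lceil 1/\varepsilon\rceil\}$. One can add $m-1$ symmetry breaking inequalities to the assignment linear program so that its integrality gap after $2h^{2h+1}+2=2^{\tilde O(1/\varepsilon)}$ rounds of SA is at most $1+\varepsilon$.
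\end{theorem}

In~\cite{VVW}, conditioning makes the number of jobs of every size class integral on every machine. This takes an induction over the classes, a partition of the machines at each stage, and a second induction over multiplicities inside each part. We track only one number per machine, the one by which the machines are sorted. The class counts are recovered at the end from an expansion in base $B$.

\subsection{Related work}

\paragraph{Upper bounds.}
Rounding the long jobs and adding the short ones greedily goes back to Hochbaum and Shmoys~\cite{HS}. The symmetry breaking inequalities come from~\cite{VVW}, and so does the idea of conditioning on the two ends of an interval of machines in order to control its interior. That paper also gives a faster scheme for a formulation with additional ordering constraints on the jobs, which we do not revisit.

\paragraph{Lower bounds.}
Kurpisz et al.~\cite{KMMMVW} proved the gap $1024/1023$ for a linear number of rounds of SA and LS$_+$. We keep their device of taking an odd number of copies of an instance with a half-integral solution. Small instances on which the configuration program fails are well studied in the cutting stock literature~\cite{KRSK,RK}. Capacity $18$ with sizes including $4,6,7,9$ appears in~\cite[Table 1]{KRSK}, and we claim no novelty for these numbers. Transferring SoS lower bounds by a low-degree substitution is a standard technique; see, for example, Tulsiani~\cite{Tul}. Our contribution is the observation that such a substitution settles the scheduling problem.

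\paragraph{Invariant Sum of Squares.}
The symmetry reduction in~\cite{VVW} rests on work of Gatermann and Parrilo~\cite{GP} and of Raymond et al.~\cite{RSST}. Potechin~\cite{Pot} derives a general lower bound method from related tools. The knapsack bound of Grigoriev~\cite{Gri} and Laurent~\cite{Lau} has several further proofs~\cite{KLM,LPWY,Pot,KM}. The one given here is essentially that of Meka, Potechin and Wigderson~\cite{MPW}, who reduce to homogeneous polynomials and expand the moment matrix in the positive semidefinite matrices with entries $\binom{|S\cap S'|}{j}$. We write this expansion directly as a sum of squares, so no facts about the Johnson scheme are needed.

\section{Preliminaries: Pseudoexpectations and Conditioning}

Consider binary variables $(x_e)_{e\in E}$ subject to affine constraints. We compute in $\RR[x]/\I_E$, where $\I_E$ is the ideal generated by the polynomials $x_e^2-x_e$. The monomials $x_S=\prod_{e\in S}x_e$ form a basis of this ring, and $x_Sx_{S'}=x_{S\cup S'}$.

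\medskip
\noindent\emph{Pseudoexpectations.}
For a system of affine equations, a \emph{degree-$2d$ SoS pseudoexpectation} is a linear functional $\pseudo$ on the polynomials of degree at most $2d$ such that
\begin{enumerate}[label=(SoS.\arabic*),leftmargin=5em,itemsep=0pt]
\item\label{sos1} $\pseudo(1)=1$;
\item\label{sos2} $\pseudo(f^2)\ge 0$ whenever $\deg f\le d$;
\item\label{sos3} $\pseudo(fg)=0$ for every constraint $g=0$, whenever $\deg f<2d$.
\end{enumerate}
As usual, the degree restrictions are placed on $f$, before the products are reduced modulo $\I_E$. These functionals are the feasible solutions of the degree-$2d$ semidefinite relaxation. The bounds $0\le x_e\le 1$ need no separate condition, since $x_e$ and $1-x_e$ are their own squares.

\medskip
\noindent\emph{The Sherali-Adams hierarchy.}
For disjoint $S,R\subseteq E$ let $\varphi_{S,R}=x_S\prod_{e\in R}(1-x_e)$. A \emph{degree-$r$ SA pseudoexpectation}, that is, a solution after $r$ rounds~\cite{SA}, is a linear functional $\pseudo$ on the polynomials of degree at most $r$ such that
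\begin{enumerate}[label=(SA.\arabic*),leftmargin=5em,itemsep=0pt]
\item $\pseudo(1)=1$;
\item\label{sa2} $\pseudo(\varphi_{S,R})\ge 0$ whenever $|S|+|R|\le r$;
\item\label{sa3} $\pseudo(\varphi_{S,R}\,g)\ge0$ for every constraint $g\ge 0$, whenever $|S|+|R|<r$.
\end{enumerate}
Here an equation counts as two inequalities. Given such a functional, call $S\subseteq E$ \emph{alive} if $|S|<r$ and $\pseudo(x_S)>0$. Conditioning on an alive set $S$ gives the point $x^S\in\RR_{\ge0}^E$ with coordinates
\[
x^S_e=\pseudo(x_{S\cup\{e\}})/\pseudo(x_S).
\]

\begin{lemma}\label{lem:alive}
Let $S$ be alive.
\begin{enumerate}[label=$(\alph*)$,itemsep=0pt]
\item Every subset of $S$ is alive.
\item The point $x^S$ satisfies all the affine constraints, and $x^S_e=1$ for $e\in S$.
\item If $|S|\le r-2$ and $S\cup\{e\}$ is not alive, then $x^S_e=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $e\in S$, property~\ref{sa2} gives $\pseudo(x_{S\setminus\{e\}})\ge\pseudo(x_S)$, which proves $(a)$. For affine $g$ we have $g(x^S)=\pseudo(x_Sg)/\pseudo(x_S)$, so $(b)$ follows from~\ref{sa3}. In $(c)$, the number $\pseudo(x_{S\cup\{e\}})$ is nonnegative by~\ref{sa2} and is not positive.
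\end{proof}

\section{Lower Bound: One Knapsack Equation is Enough}

A \emph{configuration} is a multiset of job sizes with sum at most $T$. Let $\CC$ be the set of configurations, $m(p,C)$ the multiplicity of $p$ in $C$, and $n_p$ the number of jobs of size $p$. The program $\clp(T)$ has a binary variable $y_{iC}$ for each $i\in[m]$ and $C\in\CC$, and the constraints
\begin{alignat}{2}
\sum_{C\in\CC}y_{iC}&=1&&\quad\text{for every machine } i,\label{eq:machine}\\
\sum_{i\in[m]}\sum_{C\in\CC}m(p,C)\,y_{iC}&=n_p&&\quad\text{for every size } p.\label{eq:size}
\end{alignat}

\noindent\emph{Hard instances.}
Write $n=6k+\rho$ with $k\ge1$ odd and $0\le\rho<12$. Take $m=2k+\rho$ machines and $k$ copies of the six jobs with sizes
\[
9,\ 7,\ 6,\ 6,\ 4,\ 4.
\]
To reach exactly $n$ jobs, add $\rho$ jobs of size $18$.

\begin{lemma}\label{lem:infeasible}
This instance has $\OPT\ge19$.
\end{lemma}

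\begin{proof}
The total size is $18m$, so in a schedule of makespan at most $18$ every load equals $18$. Since $k$ is odd, some machine has exactly one job of size $9$. The other jobs on it have total size $9$. But the only positive sums below $10$ that can be formed from the other sizes are $4$, $6$, $7$ and $8$.
\end{proof}

\subsection{A substitution: Proof of Theorem~\ref{thm:negative}}

Let $z_1,\dots,z_k$ be binary variables, and put $Z=z_1+\dots+z_k$ and $\Delta=Z-k/2$. We first deduce the theorem from the following form of Grigoriev's bound, which is proved in the next subsection.

\begin{lemma}\label{lem:knapsack}
If $k\ge 4d-1$, the equation $\Delta=0$ has a degree-$2d$ SoS pseudoexpectation.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let $d=\lfloor n/24\rfloor$. Then $6k>n-12\ge24d-12$, so $k\ge4d-1$ and Lemma~\ref{lem:knapsack} provides a functional $\pseudo$. The four configurations
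\[
C_1=\{9,9\},\qquad C_2=\{7,7,4\},\qquad C_3=\{6,6,6\},\qquad C_4=\{6,4,4,4\}
\]
all have sum $18$. For $i\in[k]$, substitute
\[
y_{i,C_1}\mapsto z_i,\qquad y_{i,C_2}\mapsto 1-z_i,\qquad y_{k+i,C_3}\mapsto z_i,\qquad y_{k+i,C_4}\mapsto 1-z_i.
\]
For $i>2k$ substitute $y_{i,\{18\}}\mapsto1$, and send all other variables to $0$. Each image equals its own square and has degree at most one. So the substitution is a homomorphism $\pi$ between the quotient rings, and it does not increase degrees.

After the substitution, the constraints~\eqref{eq:machine} and the constraint~\eqref{eq:size} for $p=18$ hold identically. For the other sizes, the left side of~\eqref{eq:size} minus the right side becomes
\[
\begin{array}{lrcr}
p=9: & 2Z-k&=&2\Delta,\\
p=7: & 2(k-Z)-k&=&-2\Delta,\\
p=6: & 3Z+(k-Z)-2k&=&2\Delta,\\
p=4: & \quad(k-Z)+3(k-Z)-2k&=&-4\Delta.
\end{array}
\]
Thus $\pi(1)=1$, $\pi(f^2)=\pi(f)^2$, and for every constraint $g=0$ the polynomial $\pi(fg)$ is a scalar multiple of $\pi(f)\Delta$. Therefore $\pseudo\circ\pi$ satisfies \ref{sos1}--\ref{sos3} for $\clp(18)$. Lemma~\ref{lem:infeasible} completes the proof.
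\end{proof}

\subsection{An explicit sum of squares: Proof of Lemma~\ref{lem:knapsack}}

Write $(a)_s=a(a-1)\cdots(a-s+1)$, with $(a)_0=1$. We use the rule $(a)_{u+c}=(a)_u(a-u)_c$ and the Chu-Vandermonde identity $(a+b)_c=\sum_{j=0}^c\binom cj(a)_{c-j}(b)_j$, valid for all real $a,b$.

\begin{proof}[Proof of Lemma~\ref{lem:knapsack}]
Let $t=k/2$. Since $t>2d-1$, the numbers $(t)_s$ and $(k)_s$ are positive for $0\le s\le2d$. Define
\[
\pseudo(z_S)=\frac{(t)_{|S|}}{(k)_{|S|}}\qquad\text{for }|S|\le 2d.
\]
Property~\ref{sos1} is clear. For $|S|=s<2d$ we have
\begin{equation}\label{eq:raise}
z_S\Delta=\sum_{i\notin S}z_{S\cup\{i\}}-(t-s)z_S.
\end{equation}
The sum has $k-s$ terms, each with pseudoexpectation $\frac{t-s}{k-s}\pseudo(z_S)$. Hence $\pseudo(z_S\Delta)=0$, which is~\ref{sos3}.

For~\ref{sos2}, let $\deg f\le d$. Since $t-s\neq0$, identity~\eqref{eq:raise} expresses a monomial of degree $s<d$ through monomials of degree $s+1$ and a multiple of $\Delta$. Repeating this, we obtain
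\[
f=F+\psi\Delta,\qquad\text{where } F=\sum_{|S|=d}\alpha_Sz_S\ \text{ and }\ \deg\psi<d.
\]
As $f^2-F^2=(f+F)\psi\Delta$, property~\ref{sos3} gives $\pseudo(f^2)=\pseudo(F^2)$.

Let $S,S'$ have size $d$, and put $c=|S\cap S'|$ and $u=|S\cup S'|=2d-c$. Chu-Vandermonde with $a=t-u$ and $b=t$ yields
\[
(k)_{2d}\,\pseudo(z_Sz_{S'})=(t)_u(k-u)_c=\sum_{j=0}^c\binom cj(t)_{2d-j}(t)_j=\sum_{R\subseteq S\cap S'}(t)_{2d-|R|}(t)_{|R|}.
\]
Multiplying by $\alpha_S\alpha_{S'}$ and summing over $S$ and $S'$, we conclude that
\[
(k)_{2d}\,\pseudo(F^2)=\sum_{|R|\le d}(t)_{2d-|R|}(t)_{|R|}\Bigg(\sum_{S\supseteq R,\ |S|=d}\alpha_S\Bigg)^{2}\ \ge\ 0.\qedhere
\]
\end{proof}

\noindent\textbf{Remark.}
The substitution also works for the instances used in~\cite{KMMMVW,VVW}. These have $3k$ machines, $k$ jobs of each size, and six configurations in which every size occurs twice in total. Split the configurations into three pairs and the machines into $k$ triples, and let $z_i$ choose one configuration from each pair for the $i$th triple.

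\section{Upper Bound: One Sweep over the Machines}

Fix $h$ as in Theorem~\ref{thm:positive} and a guess $T\ge\max_jp_j$. The assignment linear program has a variable $x_{ij}\ge0$ for each $(i,j)\in[m]\times J$, and the constraints
\begin{equation}\label{eq:assign}
\sum_{i\in[m]}x_{ij}=1\quad\text{for every job }j,\qquad\qquad\sum_{j\in J}p_jx_{ij}\le T\quad\text{for every machine }i.
\end{equation}

\subsection{Symmetry breaking inequalities}

A job is \emph{long} if $p_j\ge T/h$, and \emph{short} otherwise. Let $\Jl$ be the set of long jobs. The \emph{class} of $j\in\Jl$ is $\lfloor h^2p_j/T\rfloor\in\{h,\dots,h^2\}$, and $J_q$ is the set of jobs of class $q$. Fix any integer $B\ge2$ larger than every $|J_q|$. Give each $j\in J_q$ the \emph{weight} $w_j=B^{h^2-q}$, and write
\[
w(A)=\sum_{j\in A}w_j,\qquad L_i(x)=\sum_{j\in\Jl}w_jx_{ij}.
\]
The program $\ass(B,T)$ is the assignment linear program together with
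\begin{equation}\label{eq:sorted}
L_1(x)\ge L_2(x)\ge\dots\ge L_m(x).
\end{equation}
For the value of $B$ chosen in~\cite[Section 4.1]{VVW}, these are the inequalities used there, up to scaling and one extra class for jobs of size exactly $T$. Any schedule satisfies~\eqref{eq:sorted} after its machines are sorted by weight. Hence, for $T\ge\OPT$, the program has an integral solution and remains feasible after any number of rounds.

We say that $A\subseteq\Jl$ \emph{fits} if its total size is at most $T$. Such a set has at most $h$ jobs, each from one of $h^2-h+1$ classes. So the weights of the fitting sets take at most $(h^2-h+2)^h\le K$ values, where $K=h^{2h}$. Put $r=2hK+2$.

\subsection{Rounding: Proof of Theorem~\ref{thm:positive}}

We need only one numerical identity from the hierarchy. Its proof is deferred to Section~\ref{sec:sweep}.

\begin{lemma}\label{lem:sweep}
If $\ass(B,T)$ has a degree-$r$ SA pseudoexpectation, then there are fitting sets $A_1,\dots,A_m$, not necessarily disjoint, with $w(A_1)+\dots+w(A_m)=w(\Jl)$.
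\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Suppose that $\ass(B,T)$ is feasible after $r$ rounds, and take the sets of Lemma~\ref{lem:sweep}. For each job in $A_i$, open on machine $i$ a \emph{slot} of the same class. A slot of class $q$ has size $qT/h^2$ and weight $B^{h^2-q}$. Each machine then has at most $h$ slots, of total size at most $T$. The weight of all slots together is
\[
w(\Jl)=\sum_{q=h}^{h^2}|J_q|\,B^{h^2-q}<B^{h^2-h+1}.
\]

Now carry in base $B$. If some class $q$ has at least $B$ slots, then $q>h$ by the last inequality. Delete $B-1$ of these slots and lower the class of another one to $q-1$. This preserves the total weight, and it increases neither the number nor the total size of the slots on any machine. Repeat until every class has fewer than $B$ slots. By the uniqueness of expansions in base $B$, class $q$ now has exactly $|J_q|$ slots.

Put the jobs of $J_q$ into these slots, one in each. A job exceeds its slot by less than $T/h^2$, so every load is at most $T+T/h$. Finally, add the short jobs one at a time, each to a machine of least load. That load is at most $T$, because~\eqref{eq:assign} is feasible and so $\sum_jp_j\le mT$. The resulting makespan is at most $T+T/h\le(1+\varepsilon)T$.
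\end{proof}

\subsection{The sweep: Proof of Lemma~\ref{lem:sweep}}\label{sec:sweep}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
For $S\subseteq[m]\times\Jl$ let $S(i)=\{j:(i,j)\in S\}$. If $S$ is alive, then every $S(i)$ fits, by Lemma~\ref{lem:alive}$(b)$. We grow an alive set and cut $[m]$ into intervals at the same time. Start with $S=\emptyset$ and $a=1$, and repeat the following while $a\le m$.
\begin{enumerate}[itemsep=0pt]
\item Add pairs $(a,j)$ with $j\in\Jl$ to $S$, keeping $S$ alive, until no more can be added. Let $u=w(S(a))$.
\item Take the largest $b\ge a$ for which some $A\subseteq\Jl$ with $w(A)=u$ makes $S\cup(\{b\}\times A)$ alive, and add $\{b\}\times A$ to $S$. The choice $b=a$, $A=S(a)$ shows that $b$ exists.
\item Call $\{a,\dots,b\}$ a \emph{block} of \emph{value} $u$, and set $a=b+1$.
\end{enumerate}
Let $S^*$ be the final set. No pair on machine $a$ is added after step 1, so the value of a block that starts at $a$ is $w(S^*(a))$.

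Different blocks have different values. Indeed, suppose that a block $\{a,\dots,b\}$ had the same value as a later block starting at $a'>b$. Every subset of $S^*$ is alive, so machine $a'$ with $A=S^*(a')$ was available in step 2 of the earlier block. This contradicts the choice of $b$. Hence there are at most $K$ blocks. Each contributes at most $2h$ pairs, so $|S^*|\le2hK=r-2$.

Consider the feasible point $x=x^{S^*}$ and a block $\{a,\dots,b\}$ of value $u$. For a long job $j\notin S^*(a)$, the set $S^*\cup\{(a,j)\}$ is not alive, since otherwise $(a,j)$ could still have been added at the end of step 1. Parts $(b)$ and $(c)$ of Lemma~\ref{lem:alive} therefore give $L_a(x)=u$, and part $(b)$ gives $L_b(x)\ge u$. By~\eqref{eq:sorted}, $L_i(x)=u$ for every machine $i$ in the block. Set $A_i=S^*(a)$ for these machines. Then
\[
\sum_{i\in[m]}w(A_i)=\sum_{i\in[m]}L_i(x)=\sum_{j\in\Jl}w_j\sum_{i\in[m]}x_{ij}=w(\Jl).\qedhere
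\]
\end{proof}

\noindent\textbf{Remark.}
Step 2 only has to examine sets of at most $h$ jobs. For fixed $\varepsilon$, the schedule is therefore computed from the pseudoexpectation in polynomial time.

\end{document}
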